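\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\envy}{\mathsf{Envy}}
\newcommand{\disc}{\mathsf{Disc}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Truthful Online Envy Minimization\\ Is as Hard as Multicolor Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to allocate $T$ indivisible items, arriving one at a time, among $n$ agents with additive values in $[0,1]$ chosen by an oblivious adversary. Algorithms for online multicolor discrepancy keep envy small in this setting. They can also give each item to each agent with probability $1/n$, which makes them truthful and ex-ante envy-free. We ask whether any algorithm with either property can do better.

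We show that none can. For every $n\ge2$ and $T\ge n^2$, the optimal expected envy of a truthful online algorithm is $\Theta(\sqrt n)$, the same order as the optimal multicolor discrepancy. The same holds for ex-ante envy-free and for ex-ante proportional algorithms, although offline these properties are compatible with envy at most $1$. The lower bound for truthful algorithms persists if a constant fraction of the items may be discarded.

For the expected maximum envy over all time steps, we prove a lower bound of $\Omega(\sqrt n+\sqrt{\log T})$ and an upper bound of $O(\sqrt n+\sqrt{\log n\log T})$ for each of the three classes. These match when $n$ is fixed and when $T\le\exp(n/\log n)$. Finally, we show that additivity is essential: for two agents with matroid rank valuations, the optimal expected envy against an oblivious adversary is $\Theta(\sqrt T)$, even without incentive constraints.
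\end{abstract}

\section{Introduction}

Suppose that items $g_1,\dots,g_T$ arrive in order, and that each must be handed to one of $n$ agents before the next one is seen. Agent $i$ has a value $v_{i,t}\in[0,1]$ for $g_t$, and values add up over items. We would like no agent to value another agent's bundle much more than her own. The standard example is a food bank that passes donations on to charities~\cite{AAGW15}.

How small the envy can be depends on the adversary who chooses the values. An adaptive adversary, who sees past decisions, forces envy polynomial in $T$~\cite{BKPPZ24}. An oblivious adversary fixes the values in advance. Against this adversary, Halpern, Psomas, Verma and Xie~\cite{HPVX25} obtain envy $O_n(\sqrt{\log T})$ with high probability. They do so by solving the more demanding \emph{online multicolor discrepancy} problem, in which every agent must regard all $n$ bundles as nearly equal.

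The discrepancy approach has a second advantage. It can be arranged so that each agent receives each item with probability exactly $1/n$, whatever the values are. No agent then envies another in expectation, and no agent gains in expectation by misreporting. This matters when, as in a food bank, the values are reported by the agents themselves. On the other hand, equalizing all bundles in everybody's eyes looks wasteful, since envy concerns only comparisons with one's own bundle. Offline it is indeed wasteful: multicolor discrepancy can be of order $\sqrt n$~\cite{MM25}, while there is always a lottery that is envy-free in expectation and has envy at most $1$ in every outcome~\cite{AFSV24}.

The lower bound of~\cite{HPVX25} does not tell us whether a similar saving is possible online. It concerns events of probability $1/\mathrm{poly}(T)$, so it gives no growing bound on expected envy, and it does not address the dependence on $n$. In this paper we determine the optimal expected envy of online algorithms that are truthful, or fair in expectation.

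\subsection{Our results}

Unless stated otherwise, an algorithm must allocate every item, and its guarantee is its worst case over fixed input sequences. All implicit constants are absolute.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $T\ge n^2$. Consider the class of online algorithms that are truthful, or the class that are ex-ante envy-free, or the class that are ex-ante proportional. In each class:
\begin{enumerate}
\item[(a)] The optimal expected envy at time $T$ is $\Theta(\sqrt n)$.
\item[(b)] The optimal expected maximum envy over all times $t\le T$ is $\Omega(\sqrt n+\sqrt{\log T})$ and $O(\sqrt n+\sqrt{\log n\log T})$.
\end{enumerate}
The upper bounds are attained by algorithms that lie in all three classes, and they hold for multicolor discrepancy as well.
\end{theorem}

The upper bounds are proved in Theorem~\ref{thm:upper}, and the lower bounds in Theorems~\ref{thm:lower-n} and~\ref{thm:lower-T}. Theorem~\ref{thm:lower-n} also covers algorithms that discard items: a truthful algorithm that allocates a $\gamma$ fraction of the items has expected envy $\Omega(\gamma^2\sqrt n)$. In Theorem~\ref{thm:matroid} we show that no algorithm, truthful or not, extends such guarantees to submodular valuations. Table~\ref{tab:results} collects the bounds.

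\begin{table}[ht]
\centering
\caption{Optimal expected envy against an oblivious adversary. The first two rows assume $T\ge n^2$ and refer to the classes of Theorem~\ref{thm:main}. The last row refers to all online algorithms.}\label{tab:results}
\medskip
\begin{tabular}{lcc}
\toprule
Setting & Upper bound & Lower bound\\
\midrule
Additive, at time $T$ & $O(\sqrt n)$ & $\Omega(\sqrt n)$\\
Additive, maximum over time & $O(\sqrt n+\sqrt{\log n\log T})$ & $\Omega(\sqrt n+\sqrt{\log T})$\\
Matroid rank, $n=2$, at time $T$ & $O(\sqrt T)$ & $\Omega(\sqrt T)$\\
\bottomrule
\end{tabular}
\end{table}

These results fall short of a full solution of online envy minimization in two ways. We do not determine the optimal envy of unrestricted algorithms for additive values, and the lower bounds of Theorem~\ref{thm:main} do not apply to them. Also, part~(b) leaves a gap of up to $\sqrt{\log n}$ when $T>\exp(n/\log n)$.

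\subsection{Technical overview: the upper bounds}

Recent algorithms for online vector balancing run three coupled Metropolis walks with a common stationary density $\rho$~\cite{AA26,AT26}. The coupling produces a sign whenever $\rho(x+v)+\rho(x-v)\ge\rho(x)$ at each of the three current states. A Gaussian density satisfies this condition everywhere, but its largest coordinate is of order $\sqrt{n\log n}$. The compactly supported density of~\cite{AT26} has coordinates of order $\sqrt n$, but it violates the condition on a small set, and this limits the horizon.

Part~(a) needs both features. We take a mixture of product densities $\exp(-\sum_i\varphi_\beta(y_i))$, where $\varphi_\beta$ solves the backward heat equation in $\beta$. Increasing $\beta$ by $O(1/n)$ absorbs one step from any state, and it costs only a constant factor in mixture weight. Most of the weight lies on $\beta=O(1/n)$, where the product density is concentrated near a cube. Two standard reductions then turn signs into $n$ colors with exactly uniform marginals.

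\subsection{Technical overview: the lower bounds}

Envy can be smaller than discrepancy because an algorithm may give items to those who value them most, which builds up negative envy. Truthfulness rules this out online. Any item could be the last valuable one, so an agent's chance of receiving it cannot respond to her own positive reports~\cite{AW19}. If the agents' values are independent with a common mean, the average pairwise envy therefore has expectation zero. A quantity with mean zero and a small upper bound is also small in absolute value on average, so a bound on envy becomes a bound on average discrepancy.

For the dependence on $n$, we use blocks of $\lfloor n/2\rfloor$ identical items with random values, on which every allocation has large average discrepancy. For the dependence on $T$, the same principle shows that the algorithm usually has little negative envy in reserve. Whenever this is so, a short adaptive attack forces large envy. An oblivious adversary can carry out the attack by guessing the algorithm's replies, and it has enough attempts for a guess to succeed.

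\subsection{Related work}

\paragraph{Online vector balancing.}
Spencer~\cite{Spe77} introduced the problem. The attack in Lemma~\ref{lem:attack} adapts the classical strategy of playing a vector orthogonal to the current sum. Against an oblivious adversary, Alweiss, Liu and Sawhney~\cite{ALS21} obtained a logarithmic bound for unit vectors, and Kulkarni, Reis and Rothvoss~\cite{KRR24} obtained the optimal $\Theta(\sqrt{\log T})$. The idea of simulating an adaptive adversary by guessing appears in~\cite{KRR24,HPVX25}. Liu, Sah and Sawhney~\cite{LSS22} introduced a walk with a stationary Gaussian law, and Aden-Ali~\cite{AA26} found the coupling that we use. For two colors and vectors in $[-1,1]^n$, Altschuler and Tikhomirov~\cite{AT26} obtain discrepancy $O_\eta(\sqrt n)$ for horizons up to $\exp(c_\eta n/\log^{2+\eta}n)$. Our upper bound uses their framework with different densities. The functions $\varphi_\beta$ are mixtures of exponential martingales, in the style of Robbins~\cite{Rob70}.

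\paragraph{Truthfulness and ex-ante fairness.}
Aleksandrov and Walsh~\cite{AW19} characterize truthful and ex-ante envy-free online mechanisms. Lemma~\ref{lem:impartial} is a form of their observations, and we include its short proof. Offline, Aziz, Freeman, Shah and Vaish~\cite{AFSV24} combine ex-ante envy-freeness with envy-freeness up to one item. Bu and Tao~\cite{BT25} and Connor, Dupr\'e la Tour, Narayan and Schierreich~\cite{CDNS26} give truthful offline mechanisms whose envy guarantees involve $O(\sqrt n)$ items. The tight $\Omega(\sqrt n)$ bound for offline multicolor discrepancy is due to Manurangsi and Meka~\cite{MM25}. Our argument needs a lower bound for the average rather than the maximum discrepancy, which we prove directly.

\paragraph{Online fair division.}
The envy objective comes from Benad\`e, Kazachkov, Procaccia, Psomas and Zeng~\cite{BKPPZ24}. Recent papers study other fairness guarantees of randomized online rules~\cite{CL26,CTW26,NT26}.

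\section{Preliminaries}

\paragraph{Online envy minimization.}
An online algorithm knows $n$ and $T$, and it learns $v_t=(v_{1,t},\dots,v_{n,t})\in[0,1]^n$ when $g_t$ arrives. Let $A_i^t$ be agent $i$'s bundle after step $t$, and put
\[
\envy^t_{i,j}=v_i(A^t_j)-v_i(A^t_i),\qquad \envy^t=\max_{i,j\in[n]}\envy^t_{i,j}\ge0 .
\]
We write $x_{i,t}(v)$ for the probability that $g_t$ goes to agent $i$ on input $v$. It depends only on $v_1,\dots,v_t$. The adversary is oblivious, so a lower bound may use any random input that is independent of the algorithm's coins.

\paragraph{Online multicolor discrepancy.}
Vectors $v_1,\dots,v_T\in[-1,1]^d$ are assigned online to $n$ colors. If $S^t_j$ is the sum of the vectors of color $j$ after step $t$, then $\disc^t=\max_{j,k}\norm{S^t_j-S^t_k}_\infty$. When the vectors are the items' values and the colors are the agents, $\envy^t\le\disc^t$.

\paragraph{Incentives and ex-ante fairness.}
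An algorithm is \emph{truthful} (in expectation) if, for every input $v$, agent $i$ and alternative report $v_i'\in[0,1]^T$,
\[
\sum_tv_{i,t}\,x_{i,t}(v)\ge\sum_tv_{i,t}\,x_{i,t}(v_i',v_{-i}).
\]
It is \emph{ex-ante envy-free} if $\E[\envy^T_{i,j}]\le0$ for all $i,j$ on every input. It is \emph{ex-ante proportional} if $\E[v_i(A_i^T)]\ge\frac1n\sum_tv_{i,t}$ for all $i$ on every input. When all items are allocated, ex-ante envy-freeness implies ex-ante proportionality. An algorithm with $x_{i,t}\equiv1/n$ has all three properties.

\subsection{Other technical preliminaries}

\begin{proposition}[Three-way coupling~\cite{AA26}]\label{prop:coupling}
Suppose that $0\le a_j,b_j\le\frac13$ and $a_j+b_j\ge\frac13$ for $j=1,2,3$. Then there are jointly distributed $\delta_1,\delta_2,\delta_3\in\{-1,0,1\}$ with $\Pr[\delta_j=1]=a_j$ and $\Pr[\delta_j=-1]=b_j$, such that $\delta_1+\delta_2+\delta_3\in\{-1,1\}$ always.
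\end{proposition}

\begin{proposition}[Khintchine's inequality~\cite{Sza76}]\label{prop:khintchine}
If $\xi$ is uniform on $\{-1,1\}^B$, then $\E|\ip{\xi}{u}|\ge\norm{u}_2/\sqrt2$ for every $u\in\R^B$.
\end{proposition}

\begin{proposition}\label{prop:uniform}
If $w_1,\dots,w_n$ are i.i.d.\ random vectors in $[0,1]^B$, then
\[
\E\sup_{\norm{u}_2\le1}\Big(\E|\ip{w_1}{u}|-\frac1n\sum_i|\ip{w_i}{u}|\Big)\le2\sqrt{B/n}.
\]
\end{proposition}
\begin{proof}
Let $\varepsilon_i$ be independent uniform signs. By symmetrization, the left side is at most $2\E\sup_u\frac1n\sum_i\varepsilon_i|\ip{w_i}{u}|$. The contraction principle~\cite[Section~4.2]{LT91} lets us drop the absolute values. What remains is $2\E\norm{\frac1n\sum_i\varepsilon_iw_i}_2\le2\sqrt{B/n}$.
\end{proof}

\section{Performance of truthful and ex-ante fair algorithms}

We first prove the upper bounds of Theorem~\ref{thm:main}, and then the two lower bounds. The proof of Lemma~\ref{lem:densities} is in Appendix~\ref{app:densities}.

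\subsection{Balancing vectors with a stationary walk}

\begin{definition}
A positive probability density $\rho$ on $\R^d$ is \emph{admissible} if
\[
\rho(x+v)+\rho(x-v)\ge\rho(x)\qquad\text{for all }x\in\R^d,\ v\in[-1,1]^d .
\]
A \emph{tail bound} for $\rho$ is a nondecreasing function $R:[1,\infty)\to(0,\infty)$ such that $R(s)/s$ is nonincreasing and $\Pr_{X\sim\rho}[\norm{X}_\infty>R(s)]\le e^{-s}$ for all $s\ge1$.
\end{definition}

\begin{lemma}\label{lem:densities}
There is an absolute constant $C_0$ such that the following hold for every $d\ge1$.
\begin{enumerate}
\item[(i)] Some admissible density has tail bound $R(s)=C_0\big(\sqrt d+\sqrt{s\ln(es)}\big)$.
\item[(ii)] For each $\lambda>0$, some admissible density has tail bound $R(s)=2\ln(2d)/\lambda+2\lambda(d+s)$.
\end{enumerate}
\end{lemma}

The next lemma is the triplet walk of~\cite{AA26,AT26}.

\begin{lemma}\label{lem:walk}
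Let $\rho$ be admissible. There is an online algorithm that assigns signs $\varepsilon_t\in\{-1,1\}$ to any fixed sequence $v_1,v_2,\ldots\in[-1,1]^d$ so that, for every $t$, we have $\E[\varepsilon_t]=0$ and
\[
\sum_{r\le t}\varepsilon_rv_r=\sum_{j=1}^3(X_{t,j}-X_{0,j}),
\]
where each of the six vectors on the right has density $\rho$.
\end{lemma}
\begin{proof}
Draw $X_{0,1},X_{0,2},X_{0,3}$ from $\rho$. When $v=v_t$ arrives, put
\[
p^\pm(x)=\tfrac13\min\{1,\rho(x\pm v)/\rho(x)\}.
\]
Admissibility gives $p^+(x)+p^-(x)\ge\frac13$. Apply Proposition~\ref{prop:coupling} with $a_j=p^+(X_{t-1,j})$ and $b_j=p^-(X_{t-1,j})$. Set $X_{t,j}=X_{t-1,j}+\delta_jv$ and $\varepsilon_t=\delta_1+\delta_2+\delta_3$.

The identity $\rho(x)p^+(x)=\rho(x+v)p^-(x+v)$ shows that each of the three walks preserves $\rho$. Integrating it over $x$ shows that $\E[\delta_j]=0$. The formula for the signed sum follows from the update rule.
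\end{proof}

\subsection{Multicolor discrepancy with uniform marginals}

We pass from signs to colors by rounding one bit at a time~\cite{LSV86} inside a binary tree of colors~\cite{ALS21,HPVX25}.

\begin{lemma}\label{lem:colors}
Let $\rho$ be admissible with tail bound $R$, and let $n\ge2$. There is an online algorithm that, on any fixed sequence $v_1,\dots,v_T\in[-1,1]^d$, gives each vector each of the $n$ colors with probability exactly $1/n$, and satisfies
\[
\E[\disc^T]\le6+216\,R(\ln(6n)),\qquad \E\Big[\max_{t\le T}\disc^t\Big]\le6+216\,R(\ln(6nT)).
\]
\end{lemma}
\begin{proof}
Build a binary tree whose leaves are the colors, in which a node with $k>1$ leaves has children with $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ leaves. Let $J=\lceil\log_2T\rceil$. Each internal node runs $J$ copies of the algorithm of Lemma~\ref{lem:walk}, and all copies use independent coins.

Every vector starts at the root. When it reaches a node with $k>1$ leaves, put $p=\lceil k/2\rceil/k$. Using fresh coins, round $p$ to an adjacent multiple $q$ of $2^{-J}$ with $\E[q]=p$. Then, for $r=J,J-1,\dots,1$, do the following. If $q$ is an odd multiple of $2^{-r}$, pass the vector to copy $r$, receive a sign $\varepsilon$, and add $\varepsilon2^{-r}$ to $q$. At the end $q\in\{0,1\}$. The vector moves to the child with $\lceil k/2\rceil$ leaves if $q=1$, and to the other child otherwise.

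The input of each copy is independent of that copy's coins, so Lemma~\ref{lem:walk} applies after conditioning on this input. In particular every sign has conditional mean zero. A vector therefore moves to each child with probability proportional to the child's number of leaves, and it reaches each leaf with probability $1/n$.

Fix $t$ and $s\ge0$, and put $s_0=\ln(6n)$. By a union bound, with probability at least $1-e^{-s}$ the following holds at every node and for every $r$: the six vectors describing the signed sum of copy $r$ at time $t$ have $\ell_\infty$ norm at most
\[
R(s+s_0+r)\le(1+r)R(s+s_0).
\]
Assume this event. Let $S_u$ be the sum of the vectors that have reached node $u$ by time $t$, and let $k_u$ be its number of leaves. For a child $u'$ of $u$,
\[
\norm{S_{u'}-\frac{k_{u'}}{k_u}S_u}_\infty\le T2^{-J}+\sum_{r\ge1}2^{-r}\cdot6(1+r)R(s+s_0)\le1+18R(s+s_0)=:\Delta .
\]
Since $k_{u'}/k_u\le2/3$, induction from the root gives $\norm{S_u-\frac{k_u}nS_{\mathrm{root}}}_\infty\le3\Delta$ for every $u$. Hence
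\[
\disc^t\le6\Delta\le6+108(1+s)R(s_0).
\]
Integrating this tail estimate over $s$ gives the first claim. For the second, take $s_0=\ln(6nT)$ and include all $t\le T$ in the union bound.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $n,T\ge2$ there is an online allocation algorithm with $x_{i,t}\equiv1/n$ and $\E[\disc^T]=O(\sqrt n)$. There is also one with $x_{i,t}\equiv1/n$ and $\E[\max_{t\le T}\disc^t]=O(\sqrt n+\sqrt{\log n\log T})$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:colors} with $d=n$. The density of Lemma~\ref{lem:densities}(i) gives the first bound. It also gives the second bound when $\ln T\le n$, because then $\ln(e\ln(6nT))=O(\log n)$. When $\ln T>n$, use Lemma~\ref{lem:densities}(ii) with $\lambda=\sqrt{\ln(2n)/\ln T}$, for which $R(\ln(6nT))=O(\sqrt{\log n\log T})$.
\end{proof}

\subsection{A lower bound in the number of agents}

In this subsection algorithms may discard items. Call an input \emph{$t$-positive} if every agent has a positive value for each of the first $t$ items. For $\gamma\in(0,1]$, an algorithm is \emph{$\gamma$-complete} if, for every $t$ and every $t$-positive input, it allocates at least $\gamma t$ of the first $t$ items in expectation.

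\begin{definition}
An online algorithm is \emph{impartial} if $x_{i,t}(v)=x_{i,t}(v')$ whenever $v$ and $v'$ are $t$-positive and agree on the values of all agents other than $i$ for the first $t$ items.
\end{definition}

\begin{lemma}\label{lem:impartial}
Every truthful online algorithm, and every ex-ante proportional online algorithm, is impartial.
\end{lemma}
\begin{proof}
We use induction on $t$. Since the algorithm is online, we may assume that all values after item $t$ are zero.

Suppose the algorithm is truthful. By induction, agent $i$'s probabilities for the first $t-1$ items are the same on $v$ and $v'$. Truthfulness at $v$ then reads $v_{i,t}\big(x_{i,t}(v)-x_{i,t}(v')\big)\ge0$, so $x_{i,t}(v)\ge x_{i,t}(v')$. The reverse inequality follows by symmetry.

Suppose the algorithm is ex-ante proportional. We show that $x_{i,t}=1/n$ on $t$-positive inputs. Given this for the earlier items, proportionality reads $v_{i,t}(x_{i,t}-1/n)\ge0$ for every $i$. Since $\sum_ix_{i,t}\le1$, equality holds for every $i$.
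\end{proof}

\begin{theorem}\label{thm:lower-n}
Let $n\ge2$ and $T\ge n^2$. Every impartial, $\gamma$-complete online algorithm has $\E[\envy^T]\ge\gamma^2\sqrt n/6200$ on some input.
\end{theorem}
\begin{proof}
Put $B=\lfloor\gamma^2n/900\rfloor$. If $B=0$, use one item of value $1$ to everybody, followed by worthless items. The expected envy is then at least $\gamma\ge\gamma^2\sqrt n/30$. So assume that $B\ge1$, and put
\[
m=\lfloor n/2\rfloor,\qquad \mu=m/n\in[\tfrac13,\tfrac12],\qquad \alpha=\sqrt{B/n}\le\gamma/30 .
\]
The input has $B$ blocks of $m$ identical items, followed by worthless items. Agent $i$ values each item of block $b$ at $w_{i,b}=(3+\xi_{i,b})/4$, where the $\xi_{i,b}$ are independent uniform signs. Let $a_{j,b}$ be the number of items of block $b$ given to agent $j$, so that $\envy^T_{i,j}=\ip{w_i}{a_j-a_i}$. Write $M=\envy^T$ and $\bar E=n^{-2}\sum_{i,j}\envy^T_{i,j}$.

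\medskip\noindent\textbf{Average envy cannot be very negative.}
Consider an item $g_t$ in block $b$. Let $I_i$ indicate that it goes to agent $i$, and let $I=\sum_iI_i\in\{0,1\}$. Its contribution to $n^2\bar E$ is $\sum_iw_{i,b}(I-nI_i)$. By impartiality, $x_{i,t}$ is a function of the other agents' values, and these are independent of $w_i$. Thus $\E[w_{i,b}I_i]=\frac34\E[I_i]$, and the expected contribution is
\[
\tfrac14\E\Big[I\sum_i\xi_{i,b}\Big]\ge-\tfrac14\sqrt n .
\]
Summing over the $Bm$ items gives
\begin{equation}\label{eq:mean}
\E[\bar E]\ge-\frac{Bm\sqrt n}{4n^2}=-\frac{\alpha}{4}\,\mu\sqrt B .
\end{equation}

\medskip\noindent\textbf{Average discrepancy is large.}
If $Z$ is a symmetric random variable, then $\E|c+Z|\ge\E|Z|$ for every constant $c$. So Proposition~\ref{prop:khintchine} gives $\E|\ip{w_1}{u}|\ge\norm{u}_2/6$ for all $u\in\R^B$. Let $\zeta\ge0$ be the supremum in Proposition~\ref{prop:uniform}. Then $\E[\zeta]\le2\alpha$, and
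\begin{equation}\label{eq:embed}
\frac1n\sum_i|\ip{w_i}{u}|\ge\Big(\frac16-\zeta\Big)_+\norm{u}_2\qquad\text{for all }u\in\R^B .
\end{equation}
Let $\phi\in[0,1]$ be the fraction of the first $Bm$ items that are allocated, so that $\E[\phi]\ge\gamma$. In each block $b$, at least $n/2$ agents receive nothing. Hence $\sum_{j,k}|a_{j,b}-a_{k,b}|\ge n\sum_ja_{j,b}$, and
\[
\frac1{n^2}\sum_{j,k}\norm{a_j-a_k}_2\ge\frac1{n^2\sqrt B}\sum_{j,k}\norm{a_j-a_k}_1\ge\phi\mu\sqrt B .
\]
Now apply~\eqref{eq:embed} to $u=a_j-a_k$, noting that $\ip{w_i}{a_j-a_k}=\envy^T_{i,j}-\envy^T_{i,k}$. We obtain
\begin{equation}\label{eq:abs}
\frac2{n^2}\sum_{i,j}|\envy^T_{i,j}|\ge\frac1{n^3}\sum_{i,j,k}|\ip{w_i}{a_j-a_k}|\ge\Big(\frac\phi6-\zeta\Big)\mu\sqrt B .
\end{equation}

\medskip\noindent\textbf{Combining the two estimates.}
Since $M\ge0$, every number $z\le M$ satisfies $|z|\le2M-z$. Thus $2M\ge\bar E+n^{-2}\sum_{i,j}|\envy^T_{i,j}|$. By~\eqref{eq:mean} and~\eqref{eq:abs},
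\[
2\E[M]\ge\mu\sqrt B\Big(\frac\gamma{12}-\alpha-\frac\alpha4\Big)\ge\frac{\gamma\sqrt B}{72}.
\]
Finally, $B\ge\gamma^2n/1800$ gives $\sqrt B\ge\gamma\sqrt n/43$. The bound holds on average over the input, and therefore on some fixed input.
\end{proof}

When all items are allocated, the second inequality in~\eqref{eq:abs} shows that $\E[\disc^T]=\Omega(\sqrt n)$ for every algorithm. So the optimal expected discrepancy is $\Theta(\sqrt n)$ as well.

\subsection{A lower bound in the number of items}

From now on every item must be allocated. We again use blocks of $m=\lfloor n/2\rfloor$ identical items, and we put $\mu=m/n$. Agents $2,\dots,n$ value the items of every block at $1$. Agent $1$ values the items of block $b$ at some $p_b\in[\frac13,1]$. If she receives $a_b$ of them, put $d_b=a_b-\mu$, and note that $|d_b|\ge\frac13$. Define
\[
P_r=\sum_{b\le r}p_bd_b,\qquad Q_r=\sum_{b\le r}d_b .
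\]
At the end of block $r$, the average of agent $1$'s envy toward all agents is $-P_r$, and the average of all agents' envy toward her is $Q_r$. With $M=\max_t\envy^t$, we therefore have
\begin{equation}\label{eq:onesided}
P_r\ge-M,\qquad Q_r\le M\qquad\text{for all }r .
\end{equation}

Fix $D\ge1$, and put $K=10D$ and $\ell=\lceil19K^2\rceil$. A \emph{window} is a run of $\ell$ consecutive blocks. Let $\Delta P$ and $\Delta Q$ denote the changes in $P$ and $Q$ since the start of the window. The window \emph{escapes} if $\Delta P<-2D$ or $\Delta Q>2D$ at the end of one of its blocks.

\begin{lemma}\label{lem:attack}
There is a distribution over $(p_1,\dots,p_\ell)\in[\frac13,1]^\ell$ with $\E[p_b]=\frac23$ for all $b$, under which the window escapes with probability at least $2^{-2\ell-1}$ against every deterministic online algorithm, after any history.
\end{lemma}
\begin{proof}
We begin with an adaptive strategy. Before each block, put $x=3K-\Delta P$ and $y=2K+\Delta Q$. Play $p=y/x$ if $x>0$ and $y/x\in[\frac13,1]$, and play $p=\frac23$ otherwise. The block moves $(x,y)$ to $(x-pd,\,y+d)$. If $p=y/x$, this increases $x^2+y^2$ by exactly $(1+p^2)d^2$.

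We claim that, until the window escapes,
\[
x\in[2.8K,\,3.2K],\qquad y\in[1.6K,\,2.2K],\qquad x^2+y^2\ge13K^2 .
\]
These conditions hold initially, and they imply $y/x\in[\frac12,1]$. Suppose they hold before a block at which there is no escape. Afterwards $x\le3.2K$ and $y\le2.2K$, and $x^2+y^2$ has not decreased. The two upper bounds force $-0.8K\le d\le0.6K$, so $x$ and $y$ stay positive. The two lower bounds now follow from $x^2\ge(13-2.2^2)K^2$ and $y^2\ge(13-3.2^2)K^2$. This proves the claim.

Consequently, over the blocks before the escape, $\sum d_b^2\le(3.2^2+2.2^2-13)K^2=2.08K^2$. Since $d_b^2\ge\frac19$ and $\ell/9>2.08K^2$, the window escapes at some block $r\le\ell$. Also $a_b\le3d_b^2+\frac12$, so
\[
\sum_{b<r}(a_b+1)\le6.24K^2+\tfrac32\ell\le2\ell .
\]

To make the strategy oblivious, draw independent guesses $\hat a_1,\dots,\hat a_\ell$ with $\Pr[\hat a_b=a]=2^{-a-1}$ for $a=0,1,2,\dots$. Compute the values $\hat p_b$ that the adaptive strategy would play if the replies were the $\hat a_b$. With probability $\frac12$ use the sequence $(\hat p_b)$, and otherwise use $(\frac43-\hat p_b)$. This ensures $\E[p_b]=\frac23$.

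Against a fixed deterministic algorithm and history, the adaptive strategy produces fixed replies $a_1,\dots,a_r$. The first $r-1$ guesses equal these replies with probability at least $2^{-2\ell}$. If they do, and the sequence $(\hat p_b)$ is used, then the window escapes.
\end{proof}

\begin{theorem}\label{thm:lower-T}
Let $n\ge2$ and $T\ge n^2$. Every impartial online algorithm that allocates all items has $\E[\max_{t\le T}\envy^t]=\Omega(\sqrt{\log T})$ on some input.
\end{theorem}
\begin{proof}
Suppose that $\E[M]\le C$ on every input. A first item of value $1$ to everybody shows that $C\ge1$. Take $D=28C$. The input consists of $W=\lfloor T/(m\ell)\rfloor$ independent windows drawn as in Lemma~\ref{lem:attack}, followed by worthless items.

By impartiality, the conditional expectation of $d_b$ given the input does not depend on agent $1$'s values. Hence $\E[P_r]=\frac23\E[Q_r]$ for every $r$. Together with~\eqref{eq:onesided}, this gives $\E[P_r]\le\frac23C$ and $\E[Q_r]\ge-\frac32C$. By~\eqref{eq:onesided} again, $|P_r|\le2M+P_r$ and $|Q_r|\le2M-Q_r$. Therefore
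\[
\E\big[|P_r|+|Q_r|\big]\le7C .
\]

Call a window \emph{calm} if $|P|+|Q|\le D$ at its start. By Markov's inequality, each window is calm with probability at least $\frac34$. By Markov's inequality again, with probability at least $\frac12$ at least half of the windows are calm. If a calm window escapes, then $M>D$.

Condition on all of the algorithm's coins and on the earlier windows. This determines whether the next window is calm, and by Lemma~\ref{lem:attack} that window escapes with conditional probability at least $q=2^{-2\ell-1}$. So the probability that at least $W/2$ windows are calm, and none of the calm ones escapes, is at most $(1-q)^{W/2}$. Hence
\[
\tfrac1{28}\ge\Pr[M>D]\ge\tfrac12-e^{-qW/2},
\]
which forces $W<2/q$. It follows that $\sqrt T\le T/m<\ell(W+1)\le\ell\,2^{2\ell+3}$. Since $\ell=O(C^2)$, we conclude that $C=\Omega(\sqrt{\log T})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
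The upper bounds follow from Theorem~\ref{thm:upper}, because algorithms with $x_{i,t}\equiv1/n$ lie in all three classes. By Lemma~\ref{lem:impartial}, every algorithm in any of the classes is impartial. The lower bounds then follow from Theorem~\ref{thm:lower-n} with $\gamma=1$ and from Theorem~\ref{thm:lower-T}.
\end{proof}

\section{Performance beyond additive valuations}

Now let each agent have a monotone valuation $f_i$ whose marginal values lie in $[0,1]$, and put $\envy^t_{i,j}=f_i(A_j^t)-f_i(A_i^t)$. The adversary fixes the valuations in advance. When $g_t$ arrives, the algorithm learns their restrictions to subsets of $\{g_1,\dots,g_t\}$. Offline, envy at most $1$ is always achievable~\cite{LMMS04}. Online, random allocation turns out to be optimal for two agents, up to a constant factor.

\begin{theorem}\label{thm:matroid}
Let $n=2$ and $T\ge3$. Every online algorithm that allocates all items has $\E[\envy^T]=\Omega(\sqrt T)$ for some pair of partition matroid rank valuations. Uniformly random allocation has $\E[\envy^T]=O(\sqrt T)$ for all monotone valuations with marginal values in $[0,1]$.
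\end{theorem}
\begin{proof}
Under uniformly random allocation, each of $\envy^T_{1,2}$ and $\envy^T_{2,1}$ has mean zero, and it changes by at most $2$ when one item is moved. The Efron--Stein inequality bounds each variance by $O(T)$. This proves the upper bound.

For the lower bound, put $q=\lfloor T/3\rfloor$, and let items after the first $3q$ be worthless; we ignore them. Choose a uniformly random perfect matching of the first $2q$ items. Orient each pair independently at random as $(x_k,y_k)$, for $k\in[q]$. Call the next $q$ items $z_1,\dots,z_q$. Agent $1$ regards $z_k$ as a duplicate of $x_k$, and agent $2$ regards it as a duplicate of $y_k$:
\[
f_1(S)=|S|-|\{k:x_k,z_k\in S\}|,\qquad f_2(S)=|S|-|\{k:y_k,z_k\in S\}| .
\]
These are rank functions of partition matroids. On the first $2q$ items both equal $|S|$, so the allocation of those items is independent of the oriented matching. Condition on that allocation, and suppose it gives $N_1$ and $N_2$ items to the two agents.

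If some $N_i<q/4$, then agent $i$ values her final bundle at most $5q/4$, and the other bundle at least $7q/4$. Her envy is then at least $q/2$. So assume that $N_1,N_2\ge q/4$.

Put $\sigma(g)=1$ if $g$ goes to agent $1$, and $\sigma(g)=-1$ otherwise. Then
\begin{align*}
\envy^T_{1,2}&=|A^T_2|-|A^T_1|+\tfrac12\sum_k\big(\sigma(x_k)+\sigma(z_k)\big),\\
\envy^T_{2,1}&=|A^T_1|-|A^T_2|-\tfrac12\sum_k\big(\sigma(y_k)+\sigma(z_k)\big).
\end{align*}
The sum of the two envies is $Z=\frac12\sum_k(\sigma(x_k)-\sigma(y_k))$, which does not depend on how the $z_k$ are allocated.

Let $L\le q$ be the number of matched pairs that are split between the agents. Then $\E[L]=N_1N_2/(2q-1)\ge7q/32$. Given the unoriented matching, $Z$ is a sum of $L$ independent uniform signs. By Proposition~\ref{prop:khintchine},
\[
\E[\envy^T]\ge\tfrac12\E[Z_+]\ge\frac{\E[\sqrt L]}{4\sqrt2}\ge\frac{\E[L]}{4\sqrt{2q}}\ge\frac{\sqrt q}{26}.\qedhere
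\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:densities}}\label{app:densities}

\subsection{The density in part (i)}

For $\beta>0$ and $y\in\R$, define
\[
\varphi_\beta(y)=\int_0^\infty\cosh(\theta y)\,e^{-\theta-\beta\theta^2}\,d\theta,\qquad Z_\beta=\int_\R e^{-\varphi_\beta(y)}\,dy .
\]
The function $\varphi_\beta$ is positive, even and convex in $y$. It decreases in $\beta$, and $\varphi_\beta(0)\le1$. We need three estimates.

\paragraph{Growth.}
Suppose that $u=|y|-1>0$. Use $\cosh(\theta y)\ge\frac12e^{\theta|y|}$, and integrate only over the interval of length $\beta^{-1/2}$ that starts at $\theta=u/(2\beta)$. This gives
\begin{equation}\label{eq:growth}
\varphi_\beta(y)\ge\frac{e^{u^2/(4\beta)}}{2e\sqrt\beta}.
\end{equation}
In particular $Z_\beta$ is finite. It is also nondecreasing in $\beta$.

\paragraph{An exponential moment.}
Convexity gives $\varphi_\beta(y/2)\le\frac12\varphi_\beta(y)+\frac12$. Hence
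\begin{equation}\label{eq:moment}
\int_\R e^{-\varphi_\beta(y)/2}\,dy\le2\sqrt e\,Z_\beta\le4Z_\beta .
\end{equation}

\paragraph{Dependence on $\beta$.}
Fix $y$, and put $f(\theta)=e^{\theta(|y|-1)-\beta\theta^2}$ and $\psi=\int_0^\infty f(\theta)\,d\theta\le2\varphi_\beta(y)$. The function $\ln f(\theta)+\theta/\psi$ is concave and vanishes at $0$. So $f(\theta)-e^{-\theta/\psi}$ is nonnegative up to some point and nonpositive afterwards, and its integral over $[0,\infty)$ is zero. It follows that
\[
-\partial_\beta\varphi_\beta(y)\le\int_0^\infty\theta^2f(\theta)\,d\theta\le\int_0^\infty\theta^2e^{-\theta/\psi}\,d\theta=2\psi^3\le16\varphi_\beta(y)^3 .
\]
Since $z^3e^{-z/2}\le11$ for $z\ge0$, estimate~\eqref{eq:moment} gives
\begin{equation}\label{eq:lipschitz}
\frac{dZ_\beta}{d\beta}\le16\int_\R\varphi_\beta^3\,e^{-\varphi_\beta}\,dy\le704\,Z_\beta .
\end{equation}

\paragraph{Construction.}
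Put $\kappa=705$, and define
\[
F(y)=\int_0^\infty\exp\Big(-\sum_{i=1}^d\varphi_\beta(y_i)-\kappa d\beta\Big)\,d\beta\qquad(y\in\R^d).
\]
By~\eqref{eq:lipschitz}, $F$ is integrable. Let $Y$ have density proportional to $F$, and let $\rho$ be the density of $X=\sqrt{\kappa d}\,Y$.

\paragraph{Admissibility.}
Let $v\in[-1,1]^d$, and put $h=v/\sqrt{\kappa d}$ and $\eta=1/(2\kappa d)$. We have
\[
\cosh(\theta(y_i+h_i))+\cosh(\theta(y_i-h_i))=2\cosh(\theta y_i)\cosh(\theta h_i)\le2\cosh(\theta y_i)\,e^{\eta\theta^2}.
\]
Therefore $\varphi_{\beta+\eta}(y_i+h_i)+\varphi_{\beta+\eta}(y_i-h_i)\le2\varphi_\beta(y_i)$. In the integrals defining $F(y\pm h)$, keep only the parameters larger than $\eta$, and write them as $\beta+\eta$. The inequality between the arithmetic and geometric means then gives
\[
F(y+h)+F(y-h)\ge2e^{-\kappa d\eta}F(y)=2e^{-1/2}F(y)\ge F(y).
\]

\paragraph{The tail.}
We can sample $Y$ by first drawing $\beta$ with density proportional to $Z_\beta^de^{-\kappa d\beta}$, and then drawing the $Y_i$ independently with density $e^{-\varphi_\beta}/Z_\beta$. By~\eqref{eq:lipschitz}, the logarithmic derivative of the density of $\beta$ is at most $-d$. Hence, for $s\ge1$,
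\[
\Pr[\beta>2s/d]\le e^{-2s}\le e^{-s}/2 .
\]
Put $\tau=2(s+\ln(8d))$. By~\eqref{eq:moment} and Markov's inequality,
\[
\Pr\Big[\max_i\varphi_\beta(Y_i)>\tau\Big]\le4de^{-\tau/2}=e^{-s}/2 .
\]
If neither event occurs, then~\eqref{eq:growth} gives
\[
d\,(\norm{Y}_\infty-1)_+^2\le8s\ln\big(2e\sqrt{2s}\,\tau\big)=O\big(s\ln(es)+s\ln\ln(8d)\big).
\]
The term $s\ln\ln(8d)$ is at most $s\ln s$ if $s\ge\ln(8d)$, and it is $O(d)$ otherwise. So $\norm{X}_\infty=O(\sqrt d+\sqrt{s\ln(es)})$ with probability at least $1-e^{-s}$, as required.

\subsection{The density in part (ii)}

Put $p=\lambda^{-2}$ and $G(x)=\sum_{i=1}^d\cosh(\lambda x_i)$, and let $\rho$ be proportional to $G^{-p}$. For $v\in[-1,1]^d$ we have $G(x+v)+G(x-v)\le2e^{\lambda^2/2}G(x)$. The function $z\mapsto z^{-p}$ is convex and decreasing, so
\[
\rho(x+v)+\rho(x-v)\ge2e^{-1/2}\rho(x)\ge\rho(x).
\]
Moreover, $d^{-p}e^{-\norm{x}_\infty/\lambda}\le G(x)^{-p}\le2^pe^{-\norm{x}_\infty/\lambda}$. Hence, for $X\sim\rho$,
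\[
\E\Big[e^{\norm{X}_\infty/(2\lambda)}\Big]\le(2d)^p\,\frac{\int e^{-\norm{x}_\infty/(2\lambda)}\,dx}{\int e^{-\norm{x}_\infty/\lambda}\,dx}=(2d)^p\,2^d .
\]
By Markov's inequality, $\norm{X}_\infty\le2\lambda\big(p\ln(2d)+d+s\big)$ with probability at least $1-e^{-s}$. This is the stated tail bound.\qed

\end{document}
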